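\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{The Warnaar-Zudilin Identities from a Constant Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
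We give a short, elementary proof of the $q$-series identities conjectured by Warnaar and Zudilin and first established by Creutzig and Garner using vertex operator superalgebras.
Both sides are shown to equal a single constant term: the multisum comes from Parseval's identity, and the theta series from a minor of a determinant.
As a consequence we recover the equality between the supercharacter of $L_k(\fosp_{1|2n})$ and the (super)characters of the principal subspaces of $L_k(\fsl_{1|2n+1})$ and $L_k(\fsl_{2n})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Rogers-Ramanujan identities belong to a two-parameter family whose members equate characters of vertex operator algebras (VOAs).
In this paper we prove the whole family without using representation theory.

\begin{thm}[Main result]
\label{thm:main}
For all positive integers $n$ and $k$,
\begin{equation}
\label{eq:main}
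\frac{1}{(q)_\infty^{n(2n-1)}}\sum_{u \in \Z^n}(-1)^{|u|} \xi(u)\, q^{(k+n+\frac12)\|u\|^2+ \rho \cdot u}
= \sum_{m \in \mathbb{N}^{k(2n-1)}} \frac{q^{\frac12\sum_{i,j=1}^{k}\sum_{a,b=1}^{2n-1} T_{ij} A_{ab} m_{ia}m_{jb}}}{\prod_{i=1}^k \prod_{a=1}^{2n-1} (q)_{m_{ia}}}\,.
\end{equation}
\end{thm}

Here $A$ is the Cartan matrix of type $A_{2n-1}$, $T_{ij}=\min(i,j)$, $|u|=\sum_i u_i$, $\|u\|^2=\sum_i u_i^2$, $\rho_j=j-\frac12$, and
\[
\xi(u)=\prod_{1\le i<j\le n}\frac{v_j^2-v_i^2}{\rho_j^2-\rho_i^2}\,,\qquad v=\rho+(2n+2k+1)u\,.
\]
Eq.~\eqref{eq:main} is the case $p=k$, in their notation, of Conjecture 1.1 of Warnaar and Zudilin \cite{WZ}, who proved it for our $k=1$.
At $n=1$ it is one of the Andrews-Gordon identities.
The only earlier proof for all $n$ and $k$ that we know of is due to Creutzig and Garner \cite{CG}.
They deform $\fosp_{1|2n}$ to a nilpotent subalgebra of $\fsl_{1|2n+1}$ and control the deformation of the affine VOA by cohomological reduction, a presentation of the principal subspace, and results on integrable modules of affine superalgebras.
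This gives the following statement, from which they deduce Eq.~\eqref{eq:main}.
We argue in the opposite direction.

\begin{thm}
\label{thm:voa}
For all positive integers $n$ and $k$, the supercharacter of $L_k(\fosp_{1|2n})$, the supercharacter of the principal subspace of $L_k(\fsl_{1|2n+1})$, and the character of the principal subspace of $L_k(\fsl_{2n})$ all coincide.
\end{thm}

Our proof of Theorem \ref{thm:main} evaluates one average in two ways.
We define a probability measure $\langle\,\cdot\,\rangle_k$ on a $k$-dimensional torus and a product $\Theta$ of $k$ theta functions.
In Section \ref{sec:sum} we write down an orthogonal basis in which multiplication by $\Theta$ has a Gaussian matrix, so that $\langle\Theta^{2n}\rangle_k$ is the right-hand side of Eq.~\eqref{eq:main}.
In Section \ref{sec:det} we obtain $\langle\Theta^{2n}\rangle_k$ from an $n\times n$ minor of a determinant of size $k+n$, which gives the left-hand side.
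The only $q$-series facts we quote are the $q$-binomial theorem, Jacobi's triple product, and the Cauchy, Pieri and branching formulas from Macdonald's book.
The argument also uses special cases of Gustafson's integral and of the Macdonald identities, and we include short proofs of both.

Several of the ideas have earlier sources.
Expanding theta functions in orthogonal polynomials goes back to Rogers' proof of the Rogers-Ramanujan identities; see \cite{GIS}.
Cherednik and Feigin \cite{CF} used the nil-DAHA to expand powers of theta functions in this way for all reduced root systems, and suggested an extension to type $C^\vee C$.
Section \ref{sec:sum} is a non-reduced instance of their scheme, with the nil-DAHA replaced by a comparison of two generating functions.
One of these (Lemma \ref{lem:gauss}) is a dual form of a Hall-Littlewood identity of Warnaar \cite{W}.
The average itself appears in work of Nakayama and Okazaki \cite[Eq.~(2.12)]{NO} as the half-index of a symplectic Chern-Simons theory.
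Building on \cite{OS}, they propose that it equals both the multisum and the supercharacter, test this in series expansions, and prove the case $n=1$ using a Macdonald identity and the Andrews-Gordon identities.
Propositions \ref{prop:sum} and \ref{prop:minor} prove these two equalities for all $n$ and $k$.

\subsection*{Conventions}
It suffices to prove Eq.~\eqref{eq:main} for real $0<q<1$, which we assume throughout.
We write $(a)_m=(a;q)_m=\prod_{i=0}^{m-1}(1-aq^i)$.
A sign $\pm$ in an exponent means a product over both choices, so $(ax^\pm)_\infty=(ax)_\infty(a/x)_\infty$ and $(ax^\pm y^\pm)_\infty$ has four factors.
We set
\[
\theta(x)=(q^{1/2}x^\pm)_\infty\,,\qquad\text{so that}\qquad \theta(1/x)=\theta(x)\,,\qquad \theta(qx)=-q^{-1/2}x^{-1}\theta(x)\,.
\]
The $q$-binomial theorem and the triple product read
\begin{equation}
\label{eq:classical}
\sum_{j\ge0}\qbin{m}{j}(-w)^jq^{j^2/2}=(q^{1/2}w)_m\,,\qquad
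\sum_{u\in\Z}(-x)^uq^{u^2/2}=(q)_\infty\theta(x)\,.
\end{equation}
The first includes the case $m=\infty$, with $\qbin{\infty}{j}=1/(q)_j$.
Finally, $\CT$ denotes the constant term in $x_1,\dots,x_k$, i.e.\ the Haar integral over the torus $|x_1|=\dots=|x_k|=1$.

\section{The multisum as a constant term}
\label{sec:sum}

In this section we express the right-hand side of Eq.~\eqref{eq:main} as an average over the torus.
For partitions $\lambda,\mu$ put
\[
d_\lambda=\prod_{i\ge1}(q)_{\lambda_i-\lambda_{i+1}}\,,\qquad
\Gamma(\lambda,\mu)=(-1)^{|\lambda|+|\mu|}q^{\|\lambda-\mu\|^2/2}\,,
\]
and let $\cP_k$ be the set of partitions with at most $k$ parts.

\subsection{$q$-Whittaker preliminaries}

Let $P_\lambda$ be the Macdonald symmetric function with $t=0$, and let $Q_\lambda=P_\lambda/d_\lambda$.
We recall the following facts from \cite[Chapter VI, (4.13), (6.24), \S7]{Mac}.
The $P_\lambda$ are homogeneous of degree $|\lambda|$ and form a basis of the ring of symmetric functions in $X=(X_1,X_2,\dots)$.
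In $k$ variables, those with $\lambda\notin\cP_k$ vanish and the others form a basis of the symmetric polynomials.
With $\Pi(X,Y)=\prod_{i,j}1/(X_iY_j)_\infty$ and a single variable $w$,
\begin{align}
\Pi(X,Y)&=\sum_\lambda P_\lambda(X)Q_\lambda(Y)\,,\label{eq:cauchy}\\
\Pi(X,w)P_\mu(X)&=\sum_{j}w^{|j|}\prod_{i\ge1}\qbin{\mu_{i-1}-\mu_i}{j_i}P_{\mu+j}(X)\,,\label{eq:pieri}\\
P_\nu(X,w)&=\sum_{j}w^{|j|}\prod_{i\ge1}\qbin{\nu_i-\nu_{i+1}}{j_i}P_{\nu-j}(X)\,.\label{eq:branch}
\end{align}
Here $\mu_0=\infty$, and each $j_i$ runs independently from $0$ to the upper entry of its binomial coefficient.

\begin{lem}[cf.\ {\cite[Theorem 1.1]{W}}]
\label{lem:gauss}
As formal power series in $y=(y_1,\dots,y_k)$ and $z=(z_1,\dots,z_k)$,
\[
\sum_{\lambda,\mu\in\cP_k}\Gamma(\lambda,\mu)Q_\lambda(y)Q_\mu(z)=\Pi(y,z)\prod_{i=1}^k(q^{1/2}y_i)_\infty(q^{1/2}z_i)_\infty\,.
\]
\end{lem}

\begin{proof}
Define a symmetric bilinear form on symmetric functions of $X$ by $B(P_\lambda,P_\mu)=\Gamma(\lambda,\mu)$, and extend it coefficientwise to power series in other variables.
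We claim that
\begin{equation}
\label{eq:adjoint}
B\big(\Pi(X,w)f,\,g\big)=(q^{1/2}w)_\infty\, B\big(f,\,g(X,w)\big)\,.
\end{equation}
It is enough to take $f=P_\mu$ and $g=P_\nu$. Since
\[
\Gamma(\mu+j,\nu)=\Gamma(\mu,\nu-j)=\Gamma(\mu,\nu)\prod_i(-q^{\mu_i-\nu_i})^{j_i}q^{j_i^2/2}\,,
\]
the sums from Eqs.~\eqref{eq:pieri} and \eqref{eq:branch} factor over $i$, and the $q$-binomial theorem evaluates each factor.
Write $c=q^{1/2}w$ and choose $M$ with $\mu_M=\nu_M=0$. Then
\begin{align*}
\frac{B\big(\Pi(X,w)P_\mu,P_\nu\big)}{\Gamma(\mu,\nu)}&=\prod_{i=1}^M(cq^{\mu_i-\nu_i})_{\mu_{i-1}-\mu_i}
=\frac{\prod_{i=1}^M(cq^{\mu_i-\nu_i})_\infty}{\prod_{i=1}^{M-1}(cq^{\mu_i-\nu_{i+1}})_\infty}\,,\\
\frac{B\big(P_\mu,P_\nu(X,w)\big)}{\Gamma(\mu,\nu)}&=\prod_{i=1}^M(cq^{\mu_i-\nu_i})_{\nu_i-\nu_{i+1}}
=\frac{\prod_{i=1}^M(cq^{\mu_i-\nu_i})_\infty}{\prod_{i=1}^{M}(cq^{\mu_i-\nu_{i+1}})_\infty}\,.
\end{align*}
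The ratio of these two expressions is $(c)_\infty$, which proves the claim.

By Eq.~\eqref{eq:cauchy}, the sum in the lemma is $B(\Pi(X,y),\Pi(X,z))$.
Applying Eq.~\eqref{eq:adjoint} once for each $y_i$ turns this into $\prod_i(q^{1/2}y_i)_\infty\,\Pi(y,z)\,B(1,\Pi(X,z))$.
Applying it once for each $z_i$ gives $B(\Pi(X,z),1)=\prod_i(q^{1/2}z_i)_\infty$.
\end{proof}

\subsection{An orthogonal basis}

For $x=(x_1,\dots,x_k)$ set
\[
\Delta(x)=\prod_i(x_i^{\pm2})_\infty\prod_{i<j}(x_i^\pm x_j^\pm)_\infty\,,\qquad
\Theta(x)=\prod_i\theta(x_i)\,,\qquad
\langle f\rangle_k=\frac{\CT(f\Delta/\Theta)}{\CT(\Delta/\Theta)}\,.
\]
On the torus we have $\Delta\ge0$ and $\Theta>0$, so $\langle\,\cdot\,\rangle_k$ is a probability measure.
We call a function of $x$ \emph{invariant} if it is unchanged by permuting and inverting the $x_i$.
The next lemma is a special case of Gustafson's integral \cite{Gus}; it is proved in Appendix \ref{app:gus}.

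\begin{lem}
\label{lem:gus}
If $|t_1|,\dots,|t_{2k+1}|<1$, then
\[
\CT\frac{\Delta(x)}{\prod_{i,r}(t_rx_i^\pm)_\infty}=\frac{\CT\Delta}{\prod_{r<s}(t_rt_s)_\infty}\,.
\]
In particular, $\CT(\Delta/\Theta)=\CT\Delta$.
\end{lem}

We define Laurent polynomials $p_\lambda(x)$, $\lambda\in\cP_k$, by expanding a symmetric power series in $y=(y_1,\dots,y_k)$:
\begin{equation}
\label{eq:kernel}
G(x,y):=\frac{\prod_{i<j}(y_iy_j)_\infty\prod_j(q^{1/2}y_j)_\infty}{\prod_{i,j}(y_jx_i^\pm)_\infty}=\sum_{\lambda\in\cP_k}p_\lambda(x)Q_\lambda(y)\,.
\end{equation}
Thus $p_0=1$, and $p_\lambda$ is a real symmetric polynomial in the $x_i+x_i^{-1}$ of total degree at most $|\lambda|$.

\begin{lem}
\label{lem:basis}
For $\lambda,\mu\in\cP_k$ we have
\[
\langle p_\lambda p_\mu\rangle_k=d_\lambda\delta_{\lambda\mu}\,,\qquad\langle\Theta p_\lambda p_\mu\rangle_k=\Gamma(\lambda,\mu)\,.
\]
The $p_\lambda$ form an orthogonal basis of the Hilbert space of invariant functions that are square-integrable for $\langle\,\cdot\,\rangle_k$.
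\end{lem}

\begin{proof}
Lemma \ref{lem:gus} with $t=(y,z,q^{1/2})$ and with $t=(y,z,0)$ gives, respectively,
\begin{align*}
\langle G(x,y)G(x,z)\rangle_k&=\Pi(y,z)\,,\\
\langle\Theta(x)G(x,y)G(x,z)\rangle_k&=\Pi(y,z)\prod_i(q^{1/2}y_i)_\infty(q^{1/2}z_i)_\infty\,.
\end{align*}
Expand the right-hand sides by Eq.~\eqref{eq:cauchy} and Lemma \ref{lem:gauss}.
Comparing coefficients of $Q_\lambda(y)Q_\mu(z)$ gives the two formulas.

In particular the $p_\lambda$ are linearly independent.
The number of $\lambda\in\cP_k$ with $|\lambda|\le e$ is the dimension of the space of symmetric polynomials of degree at most $e$ in $k$ variables.
So the $p_\lambda$ span all symmetric polynomials in the $x_i+x_i^{-1}$, and these are dense by the Stone-Weierstrass theorem.
\end{proof}

\begin{prop}
\label{prop:sum}
The right-hand side of Eq.~\eqref{eq:main} is equal to $\langle\Theta^{2n}\rangle_k$.
\end{prop}

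\begin{proof}
Parseval's identity for the functions $\Theta^a$ and $\Theta p_\mu$ reads
\[
\langle\Theta^{a+1}p_\mu\rangle_k=\sum_{\lambda\in\cP_k}\langle\Theta^ap_\lambda\rangle_k\,\frac{\Gamma(\lambda,\mu)}{d_\lambda}\,.
\]
Iterating from $\langle\Theta p_\mu\rangle_k=\Gamma(0,\mu)$, and setting $\lambda^{(0)}=\lambda^{(2n)}=0$, we get
\[
\langle\Theta^{2n}\rangle_k=\sum_{\lambda^{(1)},\dots,\lambda^{(2n-1)}\in\cP_k}
\frac{q^{\frac12\sum_{a=1}^{2n}\|\lambda^{(a)}-\lambda^{(a-1)}\|^2}}{d_{\lambda^{(1)}}\cdots d_{\lambda^{(2n-1)}}}\,.
\]
The signs have cancelled, so all terms are positive and the order of summation is immaterial.
The exponent of $q$ is $\frac12\sum_{a,b}A_{ab}\,\lambda^{(a)}\cdot\lambda^{(b)}$.
Now put $m_{ia}=\lambda^{(a)}_i-\lambda^{(a)}_{i+1}$.
Then $d_{\lambda^{(a)}}=\prod_i(q)_{m_{ia}}$ and $\lambda^{(a)}\cdot\lambda^{(b)}=\sum_{i,j}T_{ij}m_{ia}m_{jb}$.
\end{proof}

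\begin{eg}
For $k=1$, Eq.~\eqref{eq:kernel} is the generating function of the continuous big $q$-Hermite polynomials with parameter $q^{1/2}$.
If also $n=1$, the proposition says that $\langle\theta^2\rangle_1=\sum_mq^{m^2}/(q)_m$.
For general $k$, Eq.~\eqref{eq:kernel} is modeled on the Cauchy identities for Koornwinder polynomials \cite{Rains}, but we need nothing from that theory.
\end{eg}

\section{The constant term as a minor}
\label{sec:det}

In this section we evaluate the same average by extracting one coefficient from a determinant.

\subsection{A theta determinant}

Consider the functions
\begin{align*}
\phi(x)&=(x-x^{-1})\frac{(qx^{\pm2})_\infty}{\theta(x)}=-\frac{\theta(q^{-1/2}x^2)}{x\,\theta(x)}\,,\\
\psi(x,y)&=(y+y^{-1}-x-x^{-1})(qx^\pm y^\pm)_\infty=y^{-1}\theta(q^{-1/2}xy)\,\theta(q^{1/2}x/y)\,.
\end{align*}
They are holomorphic for $x,y\ne0$, because the simple zeros $q^{1/2+\Z}$ of $\theta(x)$ are also zeros of $\theta(q^{-1/2}x^2)$.
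They satisfy
\begin{equation}
\label{eq:shifts}
\phi(qx)=-q^{-3/2}x^{-3}\phi(x)\,,\qquad\psi(qx,y)=q^{-1}x^{-2}\psi(x,y)\,.
\end{equation}
For $m\ge1$, $K=2m+1$ and $1\le r\le m$, define
\begin{gather*}
W_m(x_1,\dots,x_m)=\prod_i\phi(x_i)\prod_{i<j}\psi(x_i,x_j)\,,\\
\vartheta_{m,r}(x)=\sum_{u\in\Z}(-1)^uq^{Ku^2/2+ru}\big(x^{r+Ku}-x^{-r-Ku}\big)\,.
\end{gather*}
Writing $[x^s]$ for the coefficient of $x^s$, we have
\begin{equation}
\label{eq:dual}
[x^s]\,\vartheta_{m,r}(x)=\delta_{rs}\qquad(1\le r,s\le m)\,.
\end{equation}
We also use the Vandermonde determinant
\[
V_m(x)=\det_{1\le i,r\le m}(x_i^r-x_i^{-r})=\prod_i(x_i-x_i^{-1})\prod_{i<j}(x_j+x_j^{-1}-x_i-x_i^{-1})\,.
\]
The next lemma is the Macdonald identity of type $BC_m$ \cite{Mac72}.
Its determinantal form and the method of proof are those of Rosengren and Schlosser \cite{RS}.

\begin{lem}
\label{lem:mac}
We have $(q)_\infty^mW_m(x)=\det_{1\le i,r\le m}\vartheta_{m,r}(x_i)$.
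\end{lem}

\begin{proof}
Consider holomorphic functions $f=\sum_rc_rx^r$ on $\C^\times$ with $f(1/x)=-f(x)$ and $f(qx)=-q^{-K/2}x^{-K}f(x)$.
These conditions say that $c_{-r}=-c_r$ and $c_{r+K}=-q^{r+K/2}c_r$, so $f$ is determined by $c_1,\dots,c_m$.
The $\vartheta_{m,r}$ are such functions, and by Eq.~\eqref{eq:dual} they form a basis.
By Eq.~\eqref{eq:shifts}, $W_m$ is such a function of each variable.
It is also antisymmetric, so it is a constant multiple of the determinant.

To find the constant, set $x_j=\zeta^j$ with $\zeta=e^{2\pi\sqrt{-1}/K}$; note that $V_m\ne0$ at this point.
By the triple product,
\[
\vartheta_{m,r}(x_j)=(x_j^r-x_j^{-r})\,(q^K;q^K)_\infty(q^{K/2+r};q^K)_\infty(q^{K/2-r};q^K)_\infty\,,
\]
and therefore
\[
\frac{\det\vartheta_{m,r}(x_i)}{V_m}=(q^K;q^K)_\infty^m\frac{(q^{1/2})_\infty}{(q^{K/2};q^K)_\infty}\,.
\]
On the other side, the residues $\pm2i$ and $\pm i\pm j$ ($i<j$) cover each nonzero class modulo $K$ exactly $m$ times.
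Indeed, such a class is the sum of $2m-1$ ordered pairs of nonzero classes, exactly one of which has equal entries.
Using $\prod_{s=1}^{K-1}(a\zeta^s)_\infty=(a^K;q^K)_\infty/(a)_\infty$, we find
\[
\frac{W_m}{V_m}=\frac{\prod_i(qx_i^{\pm2})_\infty\prod_{i<j}(qx_i^\pm x_j^\pm)_\infty}{\prod_i(q^{1/2}x_i^\pm)_\infty}
=\frac{(q^K;q^K)_\infty^m}{(q)_\infty^m}\,\frac{(q^{1/2})_\infty}{(q^{K/2};q^K)_\infty}\,.\qedhere
\]
\end{proof}

\begin{cor}
\label{cor:coeff}
If $f$ is invariant and holomorphic on $(\C^\times)^k$, then
\[
\langle f\rangle_k=(q)_\infty^k\,[x_1x_2^2\cdots x_k^k]\,(W_kf)\,.
\]
\end{cor}

\begin{proof}
The product formulas give $\Delta/\Theta=(-1)^kV_kW_k$.
The function $W_kf$ changes sign under each transposition and each inversion of the variables.
Hence the $2^kk!$ monomials of $V_k$ contribute equally to the constant term, and
\[
\CT(f\Delta/\Theta)=2^kk!\,[x_1x_2^2\cdots x_k^k]\,(W_kf)\,.
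\]
For $f=1$ this coefficient is $(q)_\infty^{-k}$, by Lemma \ref{lem:mac} and Eq.~\eqref{eq:dual}.
\end{proof}

\subsection{Extracting the minor}

From now on $K=2n+2k+1$.
For $z=(z_1,\dots,z_n)$ with $z_i>0$ and a vector $v$ of length $n$, set
\[
D_v(z)=\det_{1\le i,j\le n}(z_i^{v_j}+z_i^{-v_j})\,,\qquad
R(z)=(q)_\infty^n\prod_i\frac{(qz_i^{\pm2})_\infty}{(qz_i^\pm)_\infty}\prod_{i<j}(qz_i^\pm z_j^\pm)_\infty\,.
\]
For $v=\rho$ the determinant is again of Vandermonde type:
\begin{equation}
\label{eq:vandermonde}
D_\rho(z)=\prod_i(z_i^{1/2}+z_i^{-1/2})\prod_{i<j}(z_j+z_j^{-1}-z_i-z_i^{-1})\,.
\end{equation}

\begin{prop}
\label{prop:minor}
For $z$ near $(1,\dots,1)$ with $D_\rho(z)\neq0$,
\begin{equation}
\label{eq:minor}
\Big\langle\prod_{i=1}^k\prod_{j=1}^n\theta(x_iz_j)\theta(x_i/z_j)\Big\rangle_k
=\frac1{R(z)}\sum_{u\in\Z^n}(-1)^{|u|}q^{K\|u\|^2/2+\rho\cdot u}\,\frac{D_{\rho+Ku}(z)}{D_\rho(z)}\,.
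\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:mac} in the $k+n$ variables $x_1,\dots,x_k,y_1,\dots,y_n$, where
\[
W_{k+n}(x,y)=W_k(x)\,W_n(y)\prod_{i,j}\psi(x_i,y_j)\,,
\]
and take the coefficient of $x_1x_2^2\cdots x_k^k$.
By Eq.~\eqref{eq:dual}, this replaces the first $k$ rows of the determinant by the first $k$ rows of the identity matrix.
Corollary \ref{cor:coeff} then gives
\begin{equation}
\label{eq:key}
\Big\langle\prod_{i,j}\psi(x_i,y_j)\Big\rangle_k\,(q)_\infty^nW_n(y)=\det_{1\le i,j\le n}\vartheta_{k+n,k+j}(y_i)\,.
\end{equation}

It remains to substitute $y_j=q^{1/2}z_j$.
From the definitions of $\phi$ and $\psi$,
\begin{align*}
\psi(x_i,y_j)&=y_j^{-1}\theta(x_iz_j)\theta(x_i/z_j)\,,\\
\phi(y_i)&=-q^{-1/2}z_i^{-3/2}(z_i^{1/2}+z_i^{-1/2})\,(qz_i^{\pm2})_\infty/(qz_i^\pm)_\infty\,,\\
\psi(y_i,y_j)&=-q^{-1/2}(z_iz_j)^{-1}(z_j+z_j^{-1}-z_i-z_i^{-1})\,(qz_i^\pm z_j^\pm)_\infty\,.
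\end{align*}
With $C=(-q^{-1/2})^{n(n+1)/2}\prod_iz_i^{-n-1/2}$, the last two lines give $(q)_\infty^nW_n(y)=C\,D_\rho(z)R(z)$.

In the definition of $\vartheta_{k+n,r}$, replace $u$ by $-u-1$ in the first term and by $-u$ in the second.
With $\sigma=K/2-r$, this gives
\[
\vartheta_{k+n,r}(y_i)=-q^{-r/2}z_i^{-K/2}\sum_{u\in\Z}(-1)^uq^{Ku^2/2+\sigma u}\big(z_i^{\sigma+Ku}+z_i^{-\sigma-Ku}\big)\,.
\]
For $r=k+j$ we have $\sigma=\rho_{n+1-j}$.
Reversing the order of the columns and expanding by multilinearity, the right-hand side of Eq.~\eqref{eq:key} becomes
\[
C\prod_jy_j^{-k}\sum_{u\in\Z^n}(-1)^{|u|}q^{K\|u\|^2/2+\rho\cdot u}D_{\rho+Ku}(z)\,.
\]
The factor $C\prod_jy_j^{-k}$ cancels from the two sides, leaving Eq.~\eqref{eq:minor}.
\end{proof}

\section{The identities and their supercharacter form}
\label{sec:main}

In this section we combine the two evaluations and then translate the result into the language of VOAs.

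\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $z_i=e^{t\rho_i}$ in Eq.~\eqref{eq:minor} and let $t\to0$.
The left-hand side tends to $\langle\Theta^{2n}\rangle_k$, and $R(z)$ tends to $(q)_\infty^{n(2n-1)}$.
For $v=\rho+Ku$, transposing the determinant gives $D_v(e^{t\rho})=D_\rho(e^{tv})$.
By Eq.~\eqref{eq:vandermonde},
\begin{equation}
\label{eq:limit}
\frac{D_v(z)}{D_\rho(z)}=\prod_j\frac{\cosh(tv_j/2)}{\cosh(t\rho_j/2)}\prod_{i<j}\frac{\cosh tv_j-\cosh tv_i}{\cosh t\rho_j-\cosh t\rho_i}\ \longrightarrow\ \xi(u)\,.
\end{equation}
This ratio grows at most exponentially in $\|u\|$, uniformly for $0<t\le1$, so the limit may be taken term by term.
Hence the left-hand side of Eq.~\eqref{eq:main} equals $\langle\Theta^{2n}\rangle_k$.
By Proposition \ref{prop:sum}, so does the right-hand side.
\end{proof}

\subsection{Vertex operator algebras}

Nothing above depends on this subsection.
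By the (super)character of a graded space we mean the (super)trace of $q^{L_0}$, with the vacuum vector $\Omega$ even and of weight zero.
For a subalgebra $\fp$ of $\fg$, we write $\mathcal W(\fp)=U(t^{-1}\fp[t^{-1}])\,\Omega\subset L_k(\fg)$.
The principal subspace of $L_k(\fsl_{2n})$ is $\mathcal W(\fn)$, where $\fn$ is spanned by the matrix units $E_{ab}$ with $1\le a<b\le2n$.

For $\fsl_{1|2n+1}$ we label rows and columns by $*\,|\,0,1,\dots,2n$, and normalize the invariant form so that it restricts to the trace form on $\fsl_{2n+1}$.
As in \cite{CG}, the principal subspace of $L_k(\fsl_{1|2n+1})$ is $\mathcal W(\fp)$, where $\fp$ is spanned by $\fn$ and the $E_{0b},E_{*b}$ with $1\le b\le2n$.

To recognize the two sides of Eq.~\eqref{eq:main} as characters, we quote two published formulas.
The first is Georgiev's \cite{Geo}: the character of $\mathcal W(\fn)\subset L_k(\fsl_{2n})$ is the right-hand side of Eq.~\eqref{eq:main}.
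The second is Kac's character formula \cite{Kac78} for integrable modules of affine $\fosp_{1|2n}$.
Let the long roots have squared length $2$, let $\pm\epsilon_i$ be the odd roots, and let $z^H$ act on the weight $\sum_i\mu_i\epsilon_i$ by $\prod_iz_i^{\mu_i}$.
Then the formula reads
\begin{equation}
\label{eq:kac}
\tr_{L_k(\fosp_{1|2n})}q^{L_0}z^H=\frac1{R(-z)}\sum_{u\in\Z^n}q^{K\|u\|^2/2+\rho\cdot u}\,
\frac{\det(z_i^{v_j}-z_i^{-v_j})}{\det(z_i^{\rho_j}-z_i^{-\rho_j})}\,,\qquad v=\rho+Ku\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:voa}]
A vector of weight $\sum_i\mu_i\epsilon_i$ in $L_k(\fosp_{1|2n})$ has the parity of $|\mu|$, so the supertrace is obtained from Eq.~\eqref{eq:kac} by $z\mapsto-z$.
Since $K$ is odd, this gives the right-hand side of Eq.~\eqref{eq:minor}.
By Eq.~\eqref{eq:limit}, its value at $z=(1,\dots,1)$ is the left-hand side of Eq.~\eqref{eq:main}.
Theorem \ref{thm:main} and Georgiev's formula now identify the supercharacter of $L_k(\fosp_{1|2n})$ with the character of the principal subspace of $L_k(\fsl_{2n})$.

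For $\fg=\fsl_{1|2n+1}$ we use the boson-fermion cancellation observed in \cite{CG}.
The odd element $S=E_{*0}+E_{0*}$ normalizes $\fp$, so its zero mode acts on each $L_0$-eigenspace of $\mathcal W(\fp)$.
Its square is the zero mode of $E=E_{**}+E_{00}$, which acts by $0$ on $\fn$ and by $1$ on the $E_{0b}$ and $E_{*b}$.
Thus $E$ is diagonalizable on $\mathcal W(\fp)$, and its kernel is the even subspace $\mathcal W(\fn)$.
On every other eigenspace of $E$, the operator $S$ is odd and invertible.
So the supercharacter of $\mathcal W(\fp)$ is the character of $\mathcal W(\fn)\subset L_k(\fg)$.

It remains to check that $\Omega$ generates the simple module $L_k(\fsl_{2n})$ under affine $\fsl_{2n}$.
By \cite[Corollary 10.4]{Kac}, this holds if $s=(E_{1,2n}t^{-1})^{k+1}\Omega$ vanishes.
Order the indices with $1$ first and $2n$ last, and let $\fn_+$ be the strictly upper-triangular subalgebra of $\fg$ for this order.
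Then $\fn_+$ commutes with $E_{1,2n}$, so it kills $s$.
The $\fsl_2$ relations at level $k$ show that $E_{2n,1}t$ kills $s$ too.
Since $\fg$ is simple, it is generated under $\fn_+$ by its lowest root vector $E_{2n,1}$.
So $\fg t$ kills $s$, and hence so does $t\fg[t]$.
The submodule generated by $s$ therefore lies in weights at least $k+1$, and it is zero because $L_k(\fg)$ is simple.
\end{proof}

\appendix

\section{Proof of Gustafson's integral}
\label{app:gus}

In this appendix we prove Lemma \ref{lem:gus} by the standard method of $q$-difference equations; see \cite{Ito} for this method applied to Gustafson's sum.

\begin{proof}[Proof of Lemma \ref{lem:gus}]
Write $J(x;t)$ for the function under $\CT$ on the left, and $I(t)$ for its constant term.
We show that
\begin{equation}
\label{eq:rec}
I(qt_1,t_2,\dots)=I(t)\prod_{r>1}(1-t_1t_r)\,.
\end{equation}
Iterating this gives $I(0,t_2,\dots)=I(t)\prod_{r>1}(t_1t_r)_\infty$, and the lemma follows by treating the other parameters in turn.
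We may assume $t_1\ne0$.

Fix $x_2,\dots,x_k$ on the unit circle.
The part of $J$ that depends on $x_1$ is $h(x_1)h(1/x_1)$, where
\[
h(w)=\frac{(w^2)_\infty\prod_{j>1}(wx_j^\pm)_\infty}{\prod_r(t_rw)_\infty}
\]
is holomorphic for $|w|\le1$.
The function
\[
(w^{-1}-qw)\,h(qw)\,h(1/w)=h(w)h(1/w)\,\frac{\prod_r(1-t_rw)}{w(1-w^2)\prod_{j>1}(1-wx_j^\pm)}
\]
is holomorphic for $1\le|w|\le1/q$ and changes sign under $w\mapsto1/(qw)$.
Its constant term in $w$ is therefore zero.
Set $w=x_1$, multiply by $\prod_{j>1}(1-t_1x_j^\pm)$ and by the remaining factors of $J$, and integrate over the torus.
The result is
\[
\CT\big(J\,g\,\Res_{w=x_1}\Phi\big)=0\,,
\]
where
\[
g=\prod_{j=1}^k(1-t_1x_j^\pm)\,,\qquad
\Phi(w)=\frac{\prod_{r>1}(1-t_rw)}{w(w-t_1)\prod_{j=1}^k(1-wx_j^\pm)}\,.
\]
Since $J$, $g$ and $\Phi$ are invariant in $x$, the same holds for the residue at each of the $2k$ points $x_j^{\pm1}$.
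As $\Phi(w)=O(w^{-2})$ at infinity, these $2k$ residues add up to
\[
-\Res_{w=0}\Phi-\Res_{w=t_1}\Phi=\frac1{t_1}\Big(1-\frac1g\prod_{r>1}(1-t_1t_r)\Big)\,.
\]
Hence $\CT(Jg)=I(t)\prod_{r>1}(1-t_1t_r)$.
This is Eq.~\eqref{eq:rec}, because $J(x;t)\,g=J(x;qt_1,t_2,\dots)$.
\end{proof}

\begin{thebibliography}{Mac95}

\bibitem[CF13]{CF}
I.~Cherednik and B.~Feigin, \emph{Rogers-Ramanujan type identities and Nil-DAHA}, Adv. Math. \textbf{248} (2013), 1050--1088.

\bibitem[CG25]{CG}
T.~Creutzig and N.~Garner, \emph{A conjecture of Warnaar-Zudilin from deformations of Lie superalgebras}, arXiv:2501.11509.

\bibitem[GIS99]{GIS}
K.~Garrett, M.~E.~H. Ismail, and D.~Stanton, \emph{Variants of the Rogers-Ramanujan identities}, Adv. in Appl. Math. \textbf{23} (1999), 274--299.

\bibitem[Geo96]{Geo}
G.~Georgiev, \emph{Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace}, J. Pure Appl. Algebra \textbf{112} (1996), 247--286.

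\bibitem[Gus94]{Gus}
R.~A. Gustafson, \emph{Some $q$-beta and Mellin-Barnes integrals on compact Lie groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{341} (1994), 69--119.

\bibitem[Ito06]{Ito}
M.~Ito, \emph{Another proof of Gustafson's $C_n$-type summation formula via `elementary' symmetric polynomials}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006), 523--549.

\bibitem[Kac78]{Kac78}
V.~G. Kac, \emph{Infinite-dimensional algebras, Dedekind's $\eta$-function, classical M\"obius function and the very strange formula}, Adv. Math. \textbf{30} (1978), 85--136.

\bibitem[Kac90]{Kac}
V.~G. Kac, \emph{Infinite dimensional Lie algebras}, third ed., Cambridge University Press, 1990.

\bibitem[Mac72]{Mac72}
I.~G. Macdonald, \emph{Affine root systems and Dedekind's $\eta$-function}, Invent. Math. \textbf{15} (1972), 91--143.

\bibitem[Mac95]{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

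\bibitem[NO26]{NO}
Y.~Nakayama and T.~Okazaki, \emph{Boundary dualities of symplectic Chern-Simons theories and minimal models}, arXiv:2611.13484.

\bibitem[OS26]{OS}
T.~Okazaki and D.~J. Smith, \emph{Symplectic Chern-Simons theories dual to Abelian rank-$0$ theories}, arXiv:2609.08648.

\bibitem[Rai05]{Rains}
E.~M. Rains, \emph{$BC_n$-symmetric polynomials}, Transform. Groups \textbf{10} (2005), 63--132.

\bibitem[RS06]{RS}
H.~Rosengren and M.~Schlosser, \emph{Elliptic determinant evaluations and the Macdonald identities for affine root systems}, Compos. Math. \textbf{142} (2006), 937--961.

\bibitem[War06]{W}
S.~O. Warnaar, \emph{Hall-Littlewood functions and the $A_2$ Rogers-Ramanujan identities}, Adv. Math. \textbf{200} (2006), 403--434.

\bibitem[WZ12]{WZ}
S.~O. Warnaar and W.~Zudilin, \emph{Dedekind's $\eta$-function and Rogers-Ramanujan identities}, Bull. Lond. Math. Soc. \textbf{44} (2012), 1--11.

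\end{thebibliography}

\end{document}
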